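# Design-based Cox Regression under General Sampling and Randomization Schemes: Sharp Linearization and Valid Inference

Claude

*Autonomous unpublished manuscript*

## Abstract

In design-based inference, all failure times, censoring times and covariates are fixed, and only the sampling or the treatment assignment is random. Cox regression in this setting rests on Binder's linearization, which replaces the estimator by a weighted mean of score residuals. Existing justifications use weak convergence of a weighted empirical process, a model for the population, or the structure of a particular design. We prove that a second-moment bound on the design is enough. For bounded covariates and nondegenerate information, the linearization error is $O_p(D^{-1}\log^2D)$, where $D$ is an effective number of events. We construct a design that attains this order. The result allows arbitrary censoring patterns, ties, time-dependent covariates, rare events and vanishing risk sets, and it covers designs whose empirical process has no continuous limit. We also show that variance estimators for a mean carry over to the Cox coefficient. This gives valid Wald intervals for stratified multistage surveys, completely randomized trials and experiments with local interference. Extensions cover the Kaplan–Meier estimator and calibrated weights.

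## 1 Introduction

Cox regression is the usual analysis of a time-to-event outcome in health surveys and in randomized experiments. In both, the investigator controls one source of randomness, and design-based inference asks what follows from that source alone. The target is the coefficient that would be computed from the complete finite population. Binder (1992) proposed to treat the weighted estimator as a weighted mean of score residuals, and survey software computes standard errors in this way. His derivation was heuristic. Lin (2000) gave a formal argument through weak convergence of Horvitz–Thompson processes, while observing that no general theory of their tightness was available. The question is therefore which designs justify the linearization.

One line of work supplies limit theorems for *particular classes of surveys*. These include stratified cluster samples (Boudreau and Lawless, 2006), two-phase stratified samples (Breslow and Wellner, 2007), and designs close to rejective sampling (Bertail et al., 2017). Boistard et al. (2017) treat general single-stage designs, using independent outcomes and conditions on inclusion probabilities up to order four. Han and Wellner (2021) answer Lin's tightness question for an independent superpopulation with inclusion probabilities bounded away from zero. These last two results use the randomness of the outcomes, so they do not apply to an arbitrary fixed population.

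A second line concerns *randomized experiments*. Li and Small (2023) justify the log-rank test under Bernoulli assignment, Fisher's null hypothesis and independent, identically distributed censoring. D'Agostino McGowan et al. (2026) study treatment effects in the same framework. Chen and Li (2026) analyze survival curves under rerandomization in a superpopulation. The finite-population theory of Qu et al. (2024) covers estimating equations that are sums of unit-level terms, whereas the Cox score couples units through the risk sets. For means and regression-adjusted means, general designs can be handled through the operator norm of the design covariance matrix (Chang, 2023). To our knowledge, it has remained open whether such a second-moment condition suffices for Cox regression, in either surveys or experiments.

In this paper, we show that it does, and we determine the exact worst-case order of the error. Our expansion of the weighted score is of the type used by Zhang et al. (2026) for balancing weights. Their weights lie within root-mean-square distance $O_p(n^{-1/2})$ of one, which makes the remainder small by the Cauchy–Schwarz inequality. Design weights are far from one, and the remainder is small only through cancellation. We capture that cancellation by the dyadic method of Rademacher and Menshov, which Yang and Lyons (2011) extended to iterated sums of orthogonal series. Nonnegativity of the weights lets us stop the decomposition at a scale set by the design, so the bound does not depend on the population size.

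Section 2 gives the setup and targets. Section 3 states the linearization, its sharpness and two extensions. Section 4 treats variance estimation, and Section 5 discusses limitations. All proofs are in the Supplementary Material.

## 2 Background: Weighted Cox Regression in a Finite Population

### 2.1 Records, designs, and notation

The population consists of fixed records $i=1,\ldots,n$, with masses $p_i>0$ summing to one. Record $i$ has a follow-up time $T_i$, an event indicator $\delta_i$ and a covariate path $Z_i(\cdot)\in\mathbb R^q$. The design produces random weights $h_i\ge0$. For a function $f$ on the records, write
$$
Pf=\sum_ip_if_i,\qquad P_hf=\sum_ip_ih_if_i,\qquad \Delta=P_h-P,\qquad \|f\|_h^2=P_h|f|^2 ,
$$
where $|\cdot|$ is the Euclidean or Frobenius norm.

In a survey, $p_i=1/n$ and $h_i$ is the sampling weight, set to zero outside the sample. In an experiment on $N$ units, there is one record for each unit $u$ and arm $a$, containing the data that would be observed if $A_u=a$. We take
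$$
p_{ua}=\Pr(A_u=a)/N,\qquad h_{ua}=\mathbf 1(A_u=a)/\Pr(A_u=a).
$$
Then $P_h$ is the ordinary empirical distribution, and the weighted Cox fit is the usual unweighted one. Under interference, $a$ ranges over the configurations of the treatments that affect unit $u$.

### 2.2 The Cox score and its target

Let $t_1<\cdots<t_m$ be the distinct event times in the population. Define
$$
a_k=\delta\,\mathbf 1(T=t_k),\quad Y_k=\mathbf 1(T\ge t_k),\quad Z_k=Z(t_k),\quad \mu_k=Pa_k,\quad y_k=PY_k,
$$
and let $\rho=P\delta$ be the event fraction. For a coefficient $\beta$, put
$$
s_k=\frac{Y_ke^{\beta^\top Z_k}}{P(Y_ke^{\beta^\top Z_k})},\qquad \bar Z_k=P(s_kZ_k),\qquad V_k=P\{s_k(Z_k-\bar Z_k)^{\otimes2}\}.
$$
With Breslow's convention for ties, the score, information and score residual are
$$
U(\beta)=\sum_kP\{a_k(Z_k-\bar Z_k)\},\qquad H(\beta)=\sum_k\mu_kV_k,\qquad O(\beta)=\sum_k(a_k-\mu_ks_k)(Z_k-\bar Z_k).
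$$
The residual $O$ is that of Lin and Wei (1989). Up to sign, it is the derived outcome of Ye et al. (2024).

An index $h$ means that $P$ is replaced by $P_h$. If $y_k^h=0$, then $\mu_k^h=0$, and we set $s_k^h=0$, $\bar Z_k^h=\bar Z_k$ and $V_k^h=V_k$. This convention affects no computed quantity. The estimator $\hat\beta$ solves $U_h(\beta)=0$.

**Condition 1 (Covariate regularity).** For every record, $\sup_t|Z_i(t)|$ and the total variation of $Z_i(\cdot)$ are at most $K$.

**Condition 2 (Target and information).** There is a $\beta_0$ with $U(\beta_0)=0$, $|\beta_0|\le K$ and $H(\beta_0)\succeq(\rho/K)I$.

The last requirement bounds the information per event from below. We do not assume proportional hazards or independent censoring.

Throughout, $C$ denotes a constant depending only on $K$ and $q$. Limits are taken along arbitrary sequences of populations and designs with $K$ and $q$ fixed. The populations need not converge.

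## 3 Linearization under a Second-Moment Condition

### 3.1 Stable weights

**Definition 3 (Stability).** Nonnegative weights are *$\varepsilon$-stable* if
$$
\mathbb E(\Delta f)^2\le\varepsilon^2Pf^2\qquad\text{for every fixed } f\in\mathbb R^n. \tag{1}
$$
The *effective number of events* is $D=\rho/\varepsilon^2$, and we write $L=\log(e+D)$.

Inequality (1) says that the design estimates every mean with precision $\varepsilon$. It involves only the first two moments of the weights and does not require unbiasedness.

**Proposition 4 (Examples of stable weights).**

1. Horvitz–Thompson weights from any sampling design are stable with $\varepsilon^2=\|\Omega\|_{\rm op}/n$. Here $\Omega_{ij}=\pi_{ij}/(\pi_i\pi_j)-1$ is formed from the inclusion probabilities.
2. Suppose $P_h=\sum_rQ_r$ and $\mathbb EP_h=P$, where each $Q_r$ is a random nonnegative measure of total mass at most $\omega$. If the $Q_r$ have a dependency graph of degree at most $d-1$, one may take $\varepsilon^2=d\omega$.
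3. Two-arm complete randomization is stable with $\varepsilon^2=1/(N-1)$.
4. A two-arm design with $\mathbb EA_u=1/2$ and $\mathrm{Cov}(2A-1)\preceq\lambda I$ is stable with $\varepsilon^2=\lambda/N$.
5. Conditioning a design on an event of probability $\alpha$, with $P$ unchanged, replaces $\varepsilon^2$ by $\varepsilon^2/\alpha$.

Part 2 covers multistage surveys with independent primary draws. With $\omega=1/N$, it also covers matched pairs, permuted blocks, independently assigned clusters and Bernoulli experiments with local interference. Part 4 includes the Gram–Schmidt Walk design (Harshaw et al., 2024), and Part 5 includes rerandomization.

Stability does not imply a functional central limit theorem. Take $n=r^2$ records with distinct times and divide them into $r$ consecutive windows of size $r$. Choose one window uniformly and let a single fair coin decide whether all its records are sampled. Sample the other records by independent fair coins. Then $\|\Omega\|_{\rm op}<2$. Yet the process $\sqrt n\,\Delta\mathbf 1(T\le t)$ always changes by $\pm1$ across a window of mass $n^{-1/2}$. On the quantile scale, it therefore has no continuous limit. The results below apply to this design.

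### 3.2 Stable weights linearize the Cox score and its root

Define the remainder
$$
R(\beta)=U_h(\beta)-U(\beta)-\Delta O(\beta).
$$

**Theorem 5 (Finite-sample linearization of the score).** Assume Condition 1 and $\varepsilon$-stable weights. For every $|\beta|\le K$,
$$
\mathbb E|R(\beta)|\le C\varepsilon^2L^2. \tag{2}
$$
If $D\ge1$, then also
$$
\mathbb E|H_h(\beta)-H(\beta)|\le C\varepsilon\sqrt\rho. \tag{3}
$$

When $Z$ is the treatment indicator and $\beta=0$, (2) linearizes the log-rank score without any null hypothesis. The proof assigns one factor $L$ to cancellation within a period over which the risk set halves. The other factor comes from summing over such periods. If $y_m$ is bounded away from zero, $L^2$ can be replaced by $L$, with a constant depending on that bound.

**Theorem 6 (Linearization of the Cox root).** Assume Conditions 1 and 2, $\varepsilon$-stable weights and $D\to\infty$. With probability tending to one, $\hat\beta$ exists and is unique. Writing $H=H(\beta_0)$ and $O=O(\beta_0)$,
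$$
\hat\beta-\beta_0=H^{-1}\{\Delta O+R(\beta_0)\}+O_p(D^{-1})=H^{-1}\Delta O+O_p(L^2/D). \tag{4}
$$

The leading term is $O_p(D^{-1/2})$, and it is the error of a weighted mean of fixed numbers. Any limit theorem for that mean on the scale $D^{-1/2}$ therefore transfers to $\hat\beta$, whether or not the limit is normal.

The requirement $D\to\infty$ cannot be dropped. Under Bernoulli sampling at rate $\pi$, we have $D=n\rho\pi/(1-\pi)$. The sample then contains no event with probability $(1-\pi)^{n\rho}\ge e^{-D}$.

### 3.3 The squared logarithm is sharp

**Theorem 7 (Sharpness).** For each $n$ divisible by four, there are a population with one covariate $Z\in\{-1,1\}$ and a sampling design with all inclusion probabilities equal to $1/2$, such that $\beta_0=0$, $H=\rho=1/2$, and (1) holds with $\varepsilon^2=4/n$. Along this sequence,
$$
nR(0)=-\frac{\log^2n}{2\pi e}+O_p(\log n),\qquad n(\hat\beta-\beta_0-H^{-1}\Delta O)=-\frac{\log^2n}{\pi e}+O_p(\log n).
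$$

Here $D=n/8$, so neither (2) nor the final bound in (4) can be improved in order.

### 3.4 Extension to survival curves and calibrated weights

Let $S(t)=\prod_{t_k\le t}(1-\mu_k/y_k)$ be the population Kaplan–Meier curve, and let $S_h(t)$ be its weighted version. To obtain the curve of one arm or domain, censor all other records before the first event time.

**Theorem 8 (Kaplan–Meier estimator).** Suppose the weights are $\varepsilon$-stable and $D_t=P\mathbf 1(T>t)/\varepsilon^2\to\infty$. Then
$$
\log\frac{S_h(t)}{S(t)}=-\Delta\sum_{t_k\le t}\frac{a_k-\mu_kY_k/y_k}{y_k-\mu_k}+O_p\Big(\frac{\log D_t}{D_t}\Big).
$$

Next, let $X$ be an auxiliary vector of fixed dimension with known mean $PX$. Calibration (Deville and Särndal, 1992) uses weights $h_i^*=h_iF(X_i^\top\hat\lambda)$ chosen so that $P_{h^*}X=PX$. We consider $F(x)=1+x$ and $F(x)=e^x$.

**Proposition 9 (Calibrated weights).** Assume the conditions of Theorem 6, $\max_i|X_i|\le K$ and $\Sigma=P(XX^\top)\succeq I/K$. With probability tending to one, the calibrated weights exist and are nonnegative. Their Cox root satisfies
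$$
\hat\beta^*-\beta_0=H^{-1}\Delta(O-B^\top X)+O_p(L^2/D),\qquad B=\Sigma^{-1}P(XO^\top).
$$

Zhang et al. (2026) proved an equivalence of this kind between calibration and regression adjustment for independent subjects under simple or stratified randomization. Proposition 9 gives it for fixed populations and every stable design.

## 4 Practical Recommendations

### 4.1 Use the design's variance estimator for a mean

Fix a unit vector $c$, and define
$$
\varphi=c^\top H^{-1}O,\qquad \hat\varphi=c^\top H_h(\hat\beta)^{-1}O_h(\hat\beta),\qquad \sigma^2=\mathbb E(\Delta\varphi)^2 .
$$
Standard variance estimators for $P_hf$ are random quadratic forms $\widehat{\mathcal V}(f)$. We recommend applying such a form to $\hat\varphi$. The next result shows that estimating the residuals has a negligible effect.

**Theorem 10 (Transfer of variance estimators).** Assume the conditions of Theorem 6. Suppose that $|\widehat{\mathcal V}(f)|\le M\varepsilon^2\|f\|_h^2$ simultaneously for all $f$, where $M=O_p(1)$. Then
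$$
\widehat{\mathcal V}(\hat\varphi)-\widehat{\mathcal V}(\varphi)=O_p(L^2D^{-3/2}). \tag{5}
$$
Suppose also that $\sigma^2D^{3/2}/L^2\to\infty$ and that $\widehat{\mathcal V}(\varphi)/\sigma^2$ is positive and bounded away from zero in probability. Then
$$
\frac{c^\top(\hat\beta-\beta_0)}{\widehat{\mathcal V}(\hat\varphi)^{1/2}}=\frac{\Delta\varphi}{\widehat{\mathcal V}(\varphi)^{1/2}}+o_p(1). \tag{6}
$$

### 4.2 Confidence intervals for common designs

Call a variance estimator *conservative* if its ratio to $\sigma^2$ is at least $1-o_p(1)$.

**Corollary 11 (Wald intervals).** Assume Conditions 1 and 2, $D\to\infty$ and $\sigma^3D^2\to\infty$. In each case below, with $\varepsilon$ as in Proposition 4, $c^\top(\hat\beta-\beta_0)/\sigma$ converges in distribution to $N(0,1)$.

1. *Local dependence.* Under Proposition 4(2), the estimator $d\sum_r(Q_r\hat\varphi)^2$ is conservative.
2. *Stratified multistage sampling with replacement.* Under Proposition 4(2) with $d=1$, suppose stratum $s$ contributes $n_s\ge2$ identically distributed $Q_r$, with average $\bar Q_s$. Then
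$$
\sum_s\frac{n_s}{n_s-1}\sum_{r\in s}(Q_r\hat\varphi-\bar Q_s\hat\varphi)^2=\sigma^2\{1+o_p(1)\}.
$$
3. *Complete randomization.* If the allocation fraction is bounded away from zero and one, the Lin–Wei sandwich estimator $N^{-1}P_h\hat\varphi^2$ is conservative.

The corresponding Wald intervals have at least nominal limiting coverage, and exactly nominal coverage in case 2.

The usual order of $\sigma$ is $D^{-1/2}$, so the variance condition excludes only nearly degenerate cases. In case 3, treatment may change each unit's failure and censoring times arbitrarily.

## 5 Discussion

A design that estimates all means with precision $\varepsilon$ also supports Binder's linearization, once the effective number of events is large. Tightness and higher-order inclusion probabilities are not needed. What remains specific to the design is inference for a single weighted mean. Second moments alone cannot give normality of that mean, which is why Corollary 11 treats particular design families.

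The results have several limitations. The covariates are bounded and of fixed dimension, and the proof uses nested risk sets, so left truncation is not covered. The target $\beta_0$ summarizes the censored records. Interpreting it as a feature of the uncensored failure times requires assumptions on censoring. Under interference, it also depends on the assignment probabilities. Finally, the variance estimator in Corollary 11(1) can be very conservative when $d$ is large.

Two directions remain. One is to let the number of covariates or of baseline-hazard strata grow with $D$. The other is to construct simultaneous confidence bands for survival curves under designs whose empirical process has no continuous limit.

# Supplementary Material

Inequality (1) extends to vector-valued functions by summing over coordinates. It also gives
$$
\mathbb EP_hf\le Pf+\varepsilon\sqrt{Pf}\le2(Pf+\varepsilon^2)\qquad(0\le f\le1). \tag{S1}
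$$
For a set $I$ of indices, write $a_I=\sum_{k\in I}a_k$. For a finite sequence, write $[f]=\max_k|f_k|+\sum_k|f_{k+1}-f_k|$. When the $f_k$ are functions on the records, $[f]$ is computed record by record.

## S1 Linearization of the weighted score

**Roadmap.**

- **Step 1 (Lemma S1).** Write the remainder exactly as a sum of two second-order terms.
- **Step 2 (Lemma S2).** Bound iterated sums using stability and nonnegativity.
- **Step 3 (Lemmas S3 and S4).** Divide follow-up according to the size of the risk set.
- **Step 4 (Theorem 5).** Sum the bounds over the resulting blocks.

### Step 1 – Exact form of the remainder

Fix $|\beta|\le K$ and set
$$
g_k=s_k(Z_k-\bar Z_k),\qquad G_k=s_k\{(Z_k-\bar Z_k)^{\otimes2}-V_k\},\qquad f_k=(s_k,g_k,G_k).
$$
Let $u_k=\Delta s_k$, $w_k=\Delta f_k$ and $E_k=\bar Z_k^h-\bar Z_k$. Since $|f_k|\le CY_k/y_k$, stability gives $\mathbb E|w_k|^2\le C\varepsilon^2/y_k$. Moreover $y_k\ge\sum_{l\ge k}\mu_l$. Comparison with $\int x^{-1/2}dx$ then yields, for every $k_0$,
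$$
\sum_{k\ge k_0}\mu_k\,\mathbb E|w_k|\le C\varepsilon\Big(\sum_{k\ge k_0}\mu_k\Big)^{1/2}. \tag{S2}
$$
Define $\zeta(w)=\min(|w|,|w|^2)$, which is 2-Lipschitz.

**Lemma S1.** For all nonnegative weights,
$$
R=\sum_k(\mu_k\Delta g_k-\mu_k^hE_k)=\sum_k(-\Delta a_k\,\Delta g_k+\mu_k^hu_kE_k), \tag{S3}
$$
and the two sums agree term by term. In addition, $|E_k|\le2K$, $|E_k|+|V_k^h-V_k|\le C|w_k|$, and $|u_kE_k|\le C\zeta(w_k)$.

*Proof.* We have $Ps_k=1$, $Pg_k=0$ and $PG_k=0$. If $y_k^h>0$, then $s_k=(1+u_k)s_k^h$, and hence
$$
(1+u_k)E_k=\Delta g_k,\qquad (1+u_k)(V_k^h-V_k+E_k^{\otimes2})=\Delta G_k. \tag{S4}
$$
If $y_k^h=0$, both sides of each identity vanish.

The definitions give
$$
U_h-U=\Delta\sum_ka_k(Z_k-\bar Z_k)-\sum_k\mu_k^hE_k.
$$
Subtracting $\Delta O$ gives the first sum in (S3). Substituting $E_k=\Delta g_k-u_kE_k$ gives the second.

The quantities $E_k$, $V_k$ and $V_k^h$ are bounded, with $|E_k|\le2K$. Moving the terms containing $u_k$ to the right in (S4) therefore gives the bounds by $C|w_k|$. Finally, $|u_kE_k|\le|w_k|\min(2K,C|w_k|)$. ∎

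### Step 2 – An inequality for iterated sums

In the next lemma, $f_k$ and $a_k$ denote generic fixed functions.

**Lemma S2.** Let the weights be $\varepsilon$-stable. Let $Y$ be an indicator function, let $y\ge\max(PY,\varepsilon^2)$, and suppose $[f]\le bY$.

(a) We have $(\mathbb E\max_k|\Delta f_k|^2)^{1/2}\le C\varepsilon b\sqrt y\,\log(ey/\varepsilon^2)$.

(b) Let $a_k\ge0$ satisfy $\sum_ka_k\le Y$, and put $\mu=\sum_kPa_k$. If $\psi$ is real-valued and 1-Lipschitz with $\psi(0)=0$, then
$$
\mathbb E\Big|\sum_k\psi(\Delta f_k)\,\Delta a_k\Big|\le C\varepsilon^2b\sqrt{\mu y}\,\log(ey/\varepsilon^2).
$$

*Proof.* By scaling, take $b=1$.

**Part A: nested partitions.** Let $\tau_k=y^{-1}\sum_{l<k}P|f_{l+1}-f_l|$, which is nondecreasing and lies in $[0,1]$. Put $J=\lceil\log_2(y/\varepsilon^2)\rceil$. For $0\le l\le J$, let $\Pi_l$ partition the indices according to the value of $\lfloor2^l\tau_k\rfloor$. These partitions are nested, and $\Pi_l$ consists of at most $2^l+1$ intervals.

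Let $f_k^{(l)}$ be the value of $f$ at the first index of the cell of $\Pi_l$ containing $k$, and set $f_k^{(-1)}=0$. The difference $d_I=f_k^{(l)}-f_k^{(l-1)}$ is the same for all $k$ in a cell $I\in\Pi_l$. It satisfies $|d_I|\le1$ and $P|d_I|\le2^{1-l}y$. Hence
$$
\sum_{I\in\Pi_l}\mathbb E|\Delta d_I|^2\le4\varepsilon^2y,\qquad \sum_{I\in\Pi_l}\mathbb E(\Delta a_I)^2\le\varepsilon^2\mu. \tag{S5}
$$

**Part B: the finest partition.** For $I\in\Pi_J$, let $v_I=\sum_{k,k+1\in I}|f_{k+1}-f_k|$. Then $v_I\le1$ and $Pv_I\le2^{-J}y\le\varepsilon^2$. Because the weights are nonnegative,
$$
\max_{k\in I}|\Delta(f_k-f_k^{(J)})|\le W_I:=(P_h+P)v_I=2Pv_I+\Delta v_I.
$$
Stability gives $(\mathbb EW_I^2)^{1/2}\le3\varepsilon^2$. There are at most $3y/\varepsilon^2$ cells, so
$$
\sum_{I\in\Pi_J}\mathbb EW_I^2\le27\varepsilon^2y. \tag{S6}
$$

**Part C: telescoping.** We have
$$
\max_k|\Delta f_k|\le\sum_{l=0}^J\Big(\sum_{I\in\Pi_l}|\Delta d_I|^2\Big)^{1/2}+\Big(\sum_{I\in\Pi_J}W_I^2\Big)^{1/2}.
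$$
Together with (S5) and (S6), this proves (a).

For (b), telescope $\psi(\Delta f_k)$ through the values $\psi(\Delta f_k^{(l)})$. The increment at level $l$ is constant on each $I\in\Pi_l$, and its absolute value is at most $|\Delta d_I|$. Also, $\sum_{k\in I}|\Delta a_k|\le(P_h+P)a_I$. Therefore
$$
\Big|\sum_k\psi(\Delta f_k)\Delta a_k\Big|\le\sum_{l=0}^J\sum_{I\in\Pi_l}|\Delta d_I||\Delta a_I|+\sum_{I\in\Pi_J}W_I(2Pa_I+|\Delta a_I|).
$$
By Cauchy–Schwarz, (S5) and (S6), the expectation is at most
$$
2(J+1)\varepsilon^2\sqrt{\mu y}+6\varepsilon^2\mu+\sqrt{27}\,\varepsilon^2\sqrt{\mu y}.
$$
Since $\mu\le y$, this proves (b). ∎

### Step 3 – Risk-set blocks and residual moments

Return to the functions of Step 1. Put $x_j=2^j\varepsilon^2$ and define the intervals
$$
\mathcal B_0=\{k:y_k\le x_0\},\qquad \mathcal B_j=\{k:x_j/2<y_k\le x_j\}\quad(j\ge1).
$$
Empty blocks are ignored. Let $Y^{(j)}$ be the at-risk indicator at the first index of $\mathcal B_j$, and let $\rho_j=Pa_{\mathcal B_j}$. Then $PY^{(j)}\le x_j$ and $\rho_j\le\min(\rho,x_j)$. Define
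$$
\theta_j=(j+1)\{(\rho_j+\varepsilon^2)/x_j\}^{1/2}.
$$

**Lemma S3.** On each block $\mathcal B_j$ with $j\ge1$, we have $[f]\le CY^{(j)}/x_j$. Moreover, $\max_j\theta_j\le CL$ and $\sum_{j\ge1}\theta_j\le CL^2$.

*Proof.* The norm $[\cdot]$ is submultiplicative, and $[Pf]\le P[f]$. Condition 1 gives $[Ye^{\beta^\top Z}]\le CY^{(j)}$ on the block. The sequence $P(Y_ke^{\beta^\top Z_k})$ is therefore of norm at most $Cx_j$, and its entries are at least $x_j/C$. Its reciprocal has norm at most $C/x_j$. It follows that $[s]\le CY^{(j)}/x_j$, then that $[\bar Z]+[V]\le C$, and then that the first claim holds.

The other claims follow from
$$
\theta_j\le(j+1)\big\{\min(1,\sqrt{D/2^j})+2^{-j/2}\big\}. \qquad ∎
$$

For a set $I$ of indices, let $O^I$ be the part of the sum defining $O$ with $k\in I$. Let $\Gamma_I=\sum_{k\in I}Y_k\mu_k/y_k$, with $0/0=0$ in the weighted version.

**Lemma S4.** For $\nu=1,\ldots,4$, we have $P\Gamma_I^\nu\le\nu!\,Pa_I$ and $P|O^I|^\nu\le CPa_I$. The same bounds hold with $P_h$, $\Gamma_I^h$ and $O_h^I$.

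*Proof.* The risk sets are nested, so
$$
P\Gamma_I^\nu\le\nu!\sum_{k_1\le\cdots\le k_\nu}y_{k_\nu}\prod_{l=1}^\nu\frac{\mu_{k_l}}{y_{k_l}},
$$
with all indices in $I$. Sum over $k_\nu,\ldots,k_2$ in turn, using $\sum_{k\ge l}\mu_k\le y_l$. This gives the first bound. The second follows from $|O^I|\le C(a_I+\Gamma_I)$. The argument applies to any nonnegative measure. ∎

### Step 4 – Proof of Theorem 5

Consider a block $\mathcal B_j$ with $j\ge1$. Apply Lemma S2(b) with $y=x_j$ and $b=C/x_j$. For every 2-Lipschitz $\psi$ with $\psi(0)=0$,
$$
\mathbb E\Big|\sum_{k\in\mathcal B_j}\psi(w_k)\Delta a_k\Big|\le C\varepsilon^2\theta_j. \tag{S7}
$$
Taking coordinate projections for $\psi$ bounds the contribution of $\Delta a_k\Delta g_k$ to (S3). For the other term, Lemma S1 and $\mu_k^h\ge0$ give
$$
\sum_{k\in\mathcal B_j}\mu_k^h|u_kE_k|\le C\sum_{k\in\mathcal B_j}\mu_k|w_k|^2+C\sum_{k\in\mathcal B_j}\zeta(w_k)\Delta a_k.
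$$
The first sum has expectation at most $C\varepsilon^2\rho_j/x_j\le C\varepsilon^2\theta_j$. The second is covered by (S7).

On the terminal block $\mathcal B_0$, use the first form of (S3). Since $\rho_0\le\varepsilon^2$, inequalities (S1) and (S2) give
$$
\mathbb E\sum_{k\in\mathcal B_0}(\mu_k|\Delta g_k|+2K\mu_k^h)\le C\varepsilon^2.
$$
Summing over the blocks with Lemma S3 proves (2).

For (3), write
$$
H_h-H=\Delta\sum_ka_kV_k+\sum_k\mu_k^h(V_k^h-V_k).
$$
The first term has expected norm at most $C\varepsilon\sqrt\rho$. In the second, block $\mathcal B_0$ contributes at most $C\varepsilon^2$ by (S1). The remaining blocks contribute at most $C\sum_k(\mu_k+\Delta a_k)|w_k|$. By (S2) and (S7), this has expectation at most $C\varepsilon\sqrt\rho+C\varepsilon^2L^2$. When $D\ge1$, we have $L^2\le C\sqrt D$ and $\varepsilon^2\sqrt D=\varepsilon\sqrt\rho$. This proves (3). ∎

## S2 The Cox root and its standard error

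### Step 1 – Proof of Theorem 6

Lemma S4 gives $P|O|^2\le C\rho$. Since $\varepsilon\sqrt\rho=\rho D^{-1/2}$, Theorem 5 yields
$$
U_h(\beta_0)=O_p(\rho D^{-1/2}),\qquad H_h(\beta_0)=H+O_p(\rho D^{-1/2}).
$$
Changing $\beta_0$ to $\beta_0+b$ multiplies each risk-set probability by a factor between $e^{-2K|b|}$ and $e^{2K|b|}$. A variance is the minimum of the second moments about constants. Consequently,
$$
e^{-2K|b|}H_h(\beta_0)\preceq H_h(\beta_0+b)\preceq e^{2K|b|}H_h(\beta_0). \tag{S8}
$$

With probability tending to one, $H_h(\beta_0)\succeq\rho I/(2K)$. On this event the log partial likelihood, whose Hessian is $-H_h$, is strictly concave. For $|b|\le1$,
$$
b^\top U_h(\beta_0+b)\le|b||U_h(\beta_0)|-\rho|b|^2/C.
$$
With probability tending to one, the right side is negative on the whole unit sphere. There is then a unique root, it lies inside that sphere, and
$$
|\hat\beta-\beta_0|\le C|U_h(\beta_0)|/\rho=O_p(D^{-1/2}).
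$$

By (S8) and $|H|\le C\rho$,
$$
H_h(\beta)=H+O_p(\rho D^{-1/2}) \tag{S9}
$$
uniformly on the segment from $\beta_0$ to $\hat\beta$. Integrating along this segment gives $U_h(\beta_0)=H(\hat\beta-\beta_0)+O_p(\rho/D)$. Multiplying by $H^{-1}$ and applying (2) proves (4). ∎

### Step 2 – Accuracy of the estimated residuals

**Lemma S5.** Under the conditions of Theorem 6, $\|O_h(\hat\beta)-O\|_h=O_p(\varepsilon L^2)$.

*Proof.* First work at $\beta_0$. When $y_k^h>0$, the relation $s_k=(1+u_k)s_k^h$ gives
$$
g_k^h-g_k=-s_k^h\{E_k+u_k(Z_k-\bar Z_k)\}.
$$
Hence, for a block $I=\mathcal B_j$ with $j\ge1$,
$$
O_h^I-O^I=-\sum_{k\in I}a_kE_k+\sum_{k\in I}\mu_k^hs_k^h\{E_k+u_k(Z_k-\bar Z_k)\}-\sum_{k\in I}g_k\Delta a_k. \tag{S10}
$$

The first two sums are bounded pointwise by $C\max_{k\in I}|w_k|\,(a_I+\Gamma_I^h)$. By Lemma S4, their $\|\cdot\|_h$ norm is at most $C\max_{k\in I}|w_k|\,(P_ha_I)^{1/2}$. Lemma S2(a) gives
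$$
\Big(\mathbb E\max_{k\in I}|w_k|^2\Big)^{1/2}\le C\varepsilon(j+1)x_j^{-1/2}.
$$
By Cauchy–Schwarz and (S1), the expected norm of the first two sums is at most $C\varepsilon\theta_j$.

For the third sum, let $M_j=\max_{k\in I}|\sum_{l\in I,\,l\le k}\Delta a_l|$. Apply Lemma S2(a) to the partial sums of the $a_l$, with $Y=a_I$, $b=2$ and $y=\rho_j+\varepsilon^2$. This gives $(\mathbb EM_j^2)^{1/2}\le C\varepsilon\theta_j\sqrt{x_j}$. Summation by parts and Lemma S3 bound the third sum pointwise by $CM_jY^{(j)}/x_j$. Since $\mathbb EP_hY^{(j)}\le4x_j$, its expected norm is also at most $C\varepsilon\theta_j$.

For $I=\mathcal B_0$, Lemma S4 and (S1) give $\mathbb E\|O_h^I\|_h^2\le C\varepsilon^2$. Stability and Lemma S4 give
$$
\mathbb E\|O^I\|_h^2\le P|O^I|^2+\varepsilon(P|O^I|^4)^{1/2}\le C\varepsilon^2.
$$
Summing over the blocks, $\mathbb E\|O_h(\beta_0)-O\|_h\le C\varepsilon L^2$.

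Finally, let $|\beta-\beta_0|\le1$. At records with $h_i>0$, the derivative of $O_h(\beta)$ is bounded by $C(\delta+\Gamma^h)$, where $\Gamma^h$ includes all indices. Lemma S4 then gives, with probability tending to one,
$$
\|O_h(\hat\beta)-O_h(\beta_0)\|_h\le C|\hat\beta-\beta_0|(P_h\delta)^{1/2}=O_p(\varepsilon). \qquad ∎
$$

### Step 3 – Proof of Theorem 10

Stability and Lemma S4 give $\|O\|_h=O_p(\sqrt\rho)$. By (S9), $H_h(\hat\beta)^{-1}-H^{-1}=O_p(\rho^{-1}D^{-1/2})$. Together with Lemma S5, these bounds imply
$$
\varepsilon\|\varphi\|_h=O_p(D^{-1/2}),\qquad \varepsilon\|\hat\varphi-\varphi\|_h=O_p(L^2/D).
$$
By polarization, the symmetric bilinear form associated with $\widehat{\mathcal V}$ is bounded by $M\varepsilon^2\|f\|_h\|g\|_h$. Taking $f=\hat\varphi-\varphi$ and $g=\hat\varphi+\varphi$ proves (5).

The condition on $\sigma$ makes the error in (5) $o_p(\sigma^2)$ and the error in (4) $o_p(\sigma)$. Since $\Delta\varphi=O_p(\sigma)$, equation (6) follows. ∎

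## S3 Sharpness of the remainder

The construction uses the logarithmic growth of the triangular part of a Hilbert matrix. This device is classical in Menshov's examples and in Kwapień and Pełczyński (1970).

### Step 1 – Population and design

Let $n=4m$. For $k=1,\ldots,m$, group $k$ has four records with follow-up time $m+1-k$. Two are events, with $Z=1$ and $Z=-1$. The other two are censored, again with $Z=1$ and $Z=-1$. In this section we index event times by group, so risk set $k$ consists of groups $1,\ldots,k$. At $\beta=0$, we have $\bar Z_k=0$ and $V_k=1$. Thus $\beta_0=0$ and $H=\rho=1/2$.

Define the $m\times m$ matrix
$$
\Lambda_{kl}=\frac1{\pi(k-l+1/2)}=\frac1{2\pi}\int_0^{2\pi}(-\mathrm i\,e^{\mathrm ix/2})\,e^{\mathrm i(k-l)x}\,dx.
$$
Its symbol has modulus one, so Parseval's identity gives $\|\Lambda\|_{\rm op}\le1$. Let $\gamma$ and $\gamma^\circ$ be independent standard normal vectors, and set
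$$
\gamma'=\Lambda\gamma+(I-\Lambda\Lambda^\top)^{1/2}\gamma^\circ.
$$
Then $\gamma'$ is standard normal and $\mathrm{Cov}(\gamma_k',\gamma_l)=\Lambda_{kl}$.

Given these vectors, draw independent signs $\alpha_k$ and $\eta_l$ with means $\sin\gamma_k'$ and $\sin\gamma_l$. Unconditionally, each of $\alpha$ and $\eta$ is a vector of independent fair signs. Give both events in group $k$ the weight $1+\alpha_k$. Give its censored records the weights $1+Z\eta_k$. All weights lie in $\{0,2\}$ and have mean one, so they are Horvitz–Thompson weights with inclusion probability $1/2$.

For any $f$, write $n\Delta f=\sum_k\alpha_kf_k^++\sum_k\eta_kf_k^-$. Here $f_k^+$ is the sum of $f$ over the two events in group $k$, and $f_k^-$ is its difference over the two censored records. Hence
$$
\mathbb E(n\Delta f)^2\le2\sum_k\{(f_k^+)^2+(f_k^-)^2\}\le4nPf^2,
$$
which is (1) with $\varepsilon^2=4/n$.

### Step 2 – Reduction to a bilinear form

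Write $\alpha_{\le k}$ and $\eta_{\le k}$ for the partial sums. Direct calculation gives
$$
\Delta a_k=\frac{2\alpha_k}n,\qquad \Delta g_k=\frac{\eta_{\le k}}{2k},\qquad u_k=\frac{\alpha_{\le k}}{2k},\qquad E_k=\frac{\eta_{\le k}}{2k+\alpha_{\le k}}.
$$
With $W_{kl}=\mathbf 1(l\le k)/k$, identity (S3) becomes
$$
nR(0)=-\alpha^\top W\eta+\sum_k\frac{(1+\alpha_k)\alpha_{\le k}\eta_{\le k}}{k(2k+\alpha_{\le k})}.
$$
The denominator is at least $k^2$, and $\mathbb E|\alpha_{\le k}\eta_{\le k}|\le k$. The last sum is therefore $O_p(\log m)$.

### Step 3 – Proof of Theorem 7

The Gaussian characteristic function gives $\mathbb E\alpha_k\eta_l=e^{-1}\sinh\Lambda_{kl}$. Hence
$$
\mathbb E\,\alpha^\top W\eta=\frac1e\sum_{k=1}^m\frac{\pi^{-1}\log k+O(1)}k=\frac{\log^2m}{2\pi e}+O(\log m).
$$

To bound the variance, put $x=\sin\gamma'$ and $z=\sin\gamma$, coordinatewise. Then
$$
\alpha^\top W\eta=(\alpha-x)^\top W\eta+x^\top W(\eta-z)+x^\top Wz.
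$$
Each of $\eta$, $x$ and $z$ has independent centered coordinates bounded by one. By conditional independence, the first two terms have second moments at most $\mathbb E|W\eta|^2$ and $\mathbb E|W^\top x|^2$. Both are at most $|W|^2\le1+\log m$.

The gradient of the third term with respect to $(\gamma,\gamma^\circ)$ has norm at most $|Wz|+|W^\top x|$. The Gaussian Poincaré inequality, $\mathrm{Var}\,f\le\mathbb E|\nabla f|^2$, bounds its variance by $4|W|^2$.

Thus $\mathrm{Var}(\alpha^\top W\eta)=O(\log m)$, which proves the first assertion. The second follows from the first equality in (4). ∎

## S4 Survival curves and calibrated weights

### Step 1 – Proof of Theorem 8

Take $\beta=0$, so that $u_k=\Delta Y_k/y_k$. All sums below are over $t_k\le t$. Define
$$
\kappa_k=\frac1{y_k-\mu_k}-\frac1{y_k},\qquad \chi_k=\frac{Y_k-a_k}{y_k-\mu_k}-\frac{Y_k}{y_k}=-\frac{a_k}{y_k}+\kappa_k(Y_k-a_k).
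$$
The claimed linear term is $\sum_k\Delta\chi_k$. Direct calculation gives $P\chi_k^2=\kappa_k$. Since $y_{k+1}\le y_k-\mu_k$, telescoping gives $\varepsilon^2\sum_k\kappa_k\le1/D_t$. Consequently $\sum_k(\Delta\chi_k)^2=O_p(1/D_t)$.

Only blocks with $2^j\ge D_t$ occur. Lemmas S2(a) and S3 give
$$
\mathbb E\max_k|u_k|\le C\sum_{2^j\ge D_t}(j+1)2^{-j/2}\to0.
$$
Let $\psi(u)=u/(1+u)$ on $[-1/2,1/2]$, extended continuously by constants. This function is 4-Lipschitz. With probability tending to one,
$$
\log\frac{S_h(t)}{S(t)}=\sum_k\log\Big(1+\frac{\Delta\chi_k}{1+u_k}\Big)=\sum_k\Delta\chi_k-\sum_k\psi(u_k)\Delta\chi_k+O_p(1/D_t).
$$

Insert the second expression for $\chi_k$ in the last sum. By Cauchy–Schwarz,
$$
\sum_k\kappa_k\,\mathbb E|\psi(u_k)\Delta(Y_k-a_k)|\le4\varepsilon^2\sum_k\kappa_k\le4/D_t.
$$
For the other part, apply Lemma S2(b) on $\mathcal B_j$ with the functions $a_kx_j/(2y_k)\le a_k$. This gives
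$$
\mathbb E\Big|\sum_{k\in\mathcal B_j}\psi(u_k)\frac{\Delta a_k}{y_k}\Big|\le C(j+1)2^{-j}.
$$
The sum of these bounds over $2^j\ge D_t$ is $O(\log D_t/D_t)$. ∎

### Step 2 – Proof of Proposition 9

Since $D\to\infty$, we have $\varepsilon\to0$. Stability gives $\Delta X=O_p(\varepsilon)$ and $P_h(XX^\top)=\Sigma+O_p(\varepsilon)$.

The calibration equation sets the gradient of a convex function of $\lambda$ to zero. Its gradient at the origin is $\Delta X$, and its Hessian is within factors $e^{\pm K|\lambda|}$ of $P_h(XX^\top)$. The argument following (S8) therefore gives a solution with probability tending to one, and
$$
\hat\lambda=-\Sigma^{-1}\Delta X+O_p(\varepsilon^2).
$$
In particular, $\max_i|F(X_i^\top\hat\lambda)-1|=O_p(\varepsilon)$.

Fix $M$. Let $\tilde h=h^*$ when this maximum is at most $M\varepsilon$, and let $\tilde h=h$ otherwise. For small $\varepsilon$, these weights are nonnegative and
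$$
|(P_{\tilde h}-P)f|\le|\Delta f|+M\varepsilon\big(P|f|+\big|\Delta|f|\big|\big).
$$
They are therefore $(1+2M)\varepsilon$-stable, and Theorem 6 applies to them. The limiting probability that $\tilde h\ne h^*$ can be made arbitrarily small by increasing $M$. Hence
$$
\hat\beta^*-\beta_0=H^{-1}(P_{h^*}-P)O+O_p(L^2/D).
$$

Lemma S4 and stability give $P(OX^\top)=O(\sqrt\rho)$, $\Delta(OX^\top)=O_p(\varepsilon\sqrt\rho)$ and $P_h|O|=O_p(\sqrt\rho)$. Thus
$$
(P_{h^*}-P_h)O=P_h(OX^\top)\hat\lambda+O_p(\varepsilon^2)P_h|O|=-B^\top\Delta X+O_p(\varepsilon^2\sqrt\rho).
$$
After multiplication by $H^{-1}$, the last error is $O_p(1/D)$. ∎

## S5 Verification for specific designs

### Step 1 – Proof of Proposition 4

Part 1 follows from $\mathbb E(\Delta f)^2=n^{-2}f^\top\Omega f$.

For Part 2, Hölder's inequality gives
$$
\sum_r\mathbb E|Q_rf|^\nu\le\omega^{\nu-1}P|f|^\nu\qquad(\nu\ge1). \tag{S11}
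$$
The dependency graph gives $\mathrm{Var}(\sum_rQ_rf)\le d\sum_r\mathrm{Var}(Q_rf)$. Now use (S11) with $\nu=2$.

For Parts 3 and 4, let $\pi$ be the allocation fraction and put $z_u=f_{u1}-f_{u0}$. Then $\Delta f=N^{-1}\sum_u(A_u-\pi)z_u$ and $\pi(1-\pi)\sum_uz_u^2\le NPf^2$. The matrix $\mathrm{Cov}(A)$ has operator norm $\pi(1-\pi)N/(N-1)$ in Part 3, and at most $\lambda/4$ in Part 4. Both claims follow.

Part 5 holds because conditioning multiplies the expectation of a nonnegative variable by at most $1/\alpha$. ∎

### Step 2 – Proof of Corollary 11

Lemma S4 gives $P|\varphi|^\nu\le C\rho^{1-\nu}$ for $\nu\le4$. The condition $\sigma^3D^2\to\infty$ implies $\sigma^2D^{3/2}/L^2\to\infty$. By Theorems 6 and 10, it suffices to verify the bound on $\widehat{\mathcal V}$ and to prove the assertions for $\Delta\varphi$ and $\widehat{\mathcal V}(\varphi)$.

**Cases 1 and 2.** We use the local-dependence bound in Ross (2011, Section 3.2). Suppose centered variables $\xi_r$ have a dependency graph of degree at most $d-1$, and their sum has variance $\sigma^2$. Then the Wasserstein distance between $\sum_r\xi_r/\sigma$ and $N(0,1)$ is at most an absolute constant times
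$$
\frac{d^2}{\sigma^3}\sum_r\mathbb E|\xi_r|^3+\frac{d^{3/2}}{\sigma^2}\Big(\sum_r\mathbb E\xi_r^4\Big)^{1/2}.
$$
For $\xi_r=Q_r\varphi-\mathbb EQ_r\varphi$, inequality (S11) bounds this by $C(\sigma^{-3}D^{-2}+\sigma^{-2}D^{-3/2})$, which tends to zero.

Since $(Q_rf)^2\le\omega Q_rf^2$, both variance estimators satisfy $\widehat{\mathcal V}(f)\le2\varepsilon^2\|f\|_h^2$. In case 1, $\mathbb E\widehat{\mathcal V}(\varphi)\ge\sigma^2$ and
$$
\mathrm{Var}\,\widehat{\mathcal V}(\varphi)\le d^3\sum_r\mathbb E(Q_r\varphi)^4\le CD^{-3}=o(\sigma^4).
$$
In case 2, $\widehat{\mathcal V}(\varphi)$ is unbiased. The variance of a sample variance based on $n_s\ge2$ observations is at most $2/n_s$ times the fourth central moment. Hence the bound $CD^{-3}$ holds again. Chebyshev's inequality completes both cases.

**Case 3.** Let $z_u=\varphi_{u1}-\varphi_{u0}$. Höglund (1978) bounds the Kolmogorov distance of a standardized simple random sample total from $N(0,1)$ by an absolute constant times
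$$
\{\pi(1-\pi)\}^{-1/2}\frac{\sum_u|z_u-\bar z|^3}{\{\sum_u(z_u-\bar z)^2\}^{3/2}}.
$$
Here the numerator is $O(N\rho^{-2})$, and the sum of squares equals $N(N-1)\sigma^2/\{\pi(1-\pi)\}$. The bound is therefore $O(D^{-2}\sigma^{-3})$, which tends to zero.

The estimator $\widehat{\mathcal V}(f)=N^{-1}\|f\|_h^2$ satisfies the hypothesis of Theorem 10. By Proposition 4(3), its expectation at $\varphi$ is $P\varphi^2/N\ge(1-1/N)\sigma^2$. By stability, its variance is at most $N^{-2}\varepsilon^2P\varphi^4\le CD^{-3}=o(\sigma^4)$. Chebyshev's inequality completes the proof. ∎
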